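# Analytic streamlines for finite-energy water waves with rough vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known analyticity theorems for steady gravity waves with rough vorticity assume that the velocity is bounded and that its horizontal component stays uniformly away from the wave speed. We remove both assumptions. We consider weak solutions of the Euler equations with locally finite kinetic energy, a merely continuous surface, and a relative horizontal velocity that is positive almost everywhere. The vorticity function may be the derivative of any bounded function. We prove that the velocity is locally bounded, that the pressure is continuous, and that the streamlines and the free surface are real-analytic away from stagnation points. For integrable vorticity the velocity is continuous up to the boundary, and the surface is analytic at every point below the Bernoulli height $Q/2g$.

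## 1. Introduction

### 1.1. Known results

In terms of the height function $h(q,p)$, $p_0<p<0$, a periodic gravity wave over a flat bed solves
$$\Big(\frac{h_q}{h_p}\Big)_q-\Big(\Gamma(p)+\frac{1+h_q^2}{2h_p^2}\Big)_p=0,\qquad \big[1+h_q^2+(2gh-Q)h_p^2\big]_{p=0}=0,\qquad h|_{p=p_0}=0. \tag{1.1}$$
Here $\Gamma(p)=\int_0^p\gamma$, and $\gamma$ is the vorticity function.

Lewy [L] proved analyticity of the surface for $\gamma=0$. Constantin and Escher [CE] proved analyticity of the interior streamlines for $\gamma\in C^{1+\alpha}$. Chen, Li and Wang [CLW] included the surface for $\gamma\in C^\alpha$. Escher and Matioc [EM] showed that if $\gamma\in L^1$, $h\in C^{1+\alpha}$ and $\inf h_p>0$, then
$$\|\partial_q^mh\|_{C^{1+\alpha}}\le L^{m-2}(m-3)!\qquad(m\ge3). \tag{1.2}$$

The strongest result we know for rough vorticity is due to Koch and Nadirashvili [KN, §2.2]. It is local, allows any bounded $\Gamma$, and also covers surface tension. It assumes that the stream function is Lipschitz and uniformly monotone. Equivalently,
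$$|h_q|\le C,\qquad C^{-1}\le h_p\le C. \tag{1.3}$$

All these rotational results require (1.3), which makes (1.1) uniformly elliptic. Free boundary methods avoid (1.3), but need much more of the vorticity. Irrotational weak solutions with a rectifiable surface are analytic off the stagnation set [ST]. For bounded continuous vorticity, flat or Lipschitz surfaces are $C^{1,\alpha}$ off that set [D].

We prove analyticity for every bounded $\Gamma$ without any of the three bounds in (1.3).

### 1.2. Results

Let $g>0$, and let $\eta_0<\eta$ be continuous functions on an open interval $I$. Put
$$D=\{x\in I,\ \eta_0(x)<y<\eta(x)\},\quad S=\{x\in I,\ y=\eta(x)\},\quad D^+=\{x\in I,\ y>\eta_0(x)\}.$$
Let $u=(u_1,u_2)$ be the velocity in the moving frame. Since $u\mapsto-u$ is a symmetry, we let the fluid move to the right.

A *finite-energy wave* is a pair $u\in L^2_{\rm loc}(I\times\mathbb R)$, $P\in L^1_{\rm loc}(I\times\mathbb R)$, both vanishing outside $D$, with the following three properties.

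**(W1)** $\operatorname{div}u=0$ in $I\times\mathbb R$, and
$$\int_D\big(u\otimes u:\nabla\phi+P\operatorname{div}\phi-g\phi_2\big)=0\qquad\text{for all }\phi\in C_c^\infty(D^+;\mathbb R^2).$$

**(W2)** $u_1>0$ almost everywhere in $D$.

Define $\psi\in H^1_{\rm loc}$ by $\psi_y=u_1$, $\psi_x=-u_2$, and $\psi=0$ above $S$. Below $D$ it equals a constant $p_0<0$.

**(W3)** $P+gy+\frac12|u|^2=E(\psi)$ a.e. in $D$, for some $E\in L^\infty(p_0,0)$.

Condition (W1) is the weak form of the Euler equations with the kinematic conditions and with $P=0$ on $S$. Condition (W3) is Bernoulli's law, with $E=Q/2-\Gamma$. It allows every $\gamma\in L^1$, and every finite measure $\gamma$.

We show in Lemma 2.1 that $\psi$ is continuous. Put
$$\Lambda(x,y)=(x,\psi(x,y)),\qquad D^*=\{z\in D\cup S:\psi(z)>p_0\}.$$
The set $D^*$ is relatively open in $D\cup S$, contains $S$, and has full measure in $D$.

We call $z\in D^*$ *non-stagnant* if the speed is bounded below on a small piece of stream tube around $z$. Precisely, for some $\delta>0$ we require $|u|\ge\delta$ a.e. on $\{z'\in D:|\Lambda(z')-\Lambda(z)|<\delta\}$. Let $\theta=\arctan(u_2/u_1)$ be the flow angle.

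**Theorem 1.** *Every finite-energy wave has the following properties, after modification on a null set.*

*(a) The velocity is locally bounded on $D^*$. The pressure is continuous on $D^*$ and vanishes on $S$.*

*(b) A point $(x,\eta(x))\in S$ is non-stagnant if and only if $g\eta(x)<\operatorname{ess\,lim\,inf}_{p\uparrow0}E(p)$.*

*(c) Near every non-stagnant point $z$, the functions $P$ and $\theta$ are Lipschitz, and all streamlines, including $S$, are real-analytic curves. In suitably rotated coordinates they are the graphs of a height function which satisfies, near the point corresponding to $z$,*
$$\|\partial_q^m\nabla h\|_{L^\infty}\le L^{m+1}m!\qquad(m\ge0).$$
*No rotation is needed if $z\in D$.*

The theorem is local, and the lower boundary of $D$ may be any streamline that is a continuous graph. It therefore applies to the surface layer of a solitary wave, a deep-water wave, or a wave with critical layers further down.

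In the setting of [EM] it gives the following.

**Theorem 2.** *Consider a periodic finite-energy wave over a flat bed. That is, $I=\mathbb R$, $\eta_0=0$, and (W1) holds for all $\phi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ tangent to the bed. Let $E=Q/2-\Gamma$ with $\gamma\in L^1$, or more generally with $\Gamma\in C[p_0,0]$ and $\Gamma(0)=0$.*

*Then $u,P\in C(\overline D)$, and $|u|^2+2g\eta=Q$ everywhere on $S$. The streamlines are real-analytic near every point of $\overline D$ where $u\ne0$. In particular, $S$ is a real-analytic curve near every point where $2g\eta<Q$. Moreover,*
$$|u|^2\ge Q-2g\max\eta-2\max\Gamma\quad\text{in }\overline D. \tag{1.4}$$

The condition $2g\eta<Q$ cannot be dropped. Stokes' highest wave satisfies (W1)–(W3) and has corners where $2g\eta=Q$ [AFT]. We make no analyticity claim at stagnation points, and we do not treat surface tension. Section 7 checks that solutions satisfying (1.3) are finite-energy waves, and recovers (1.2).

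### 1.3. Method and standard tools

The interior equation in (1.1) is the Euler–Lagrange equation of a convex functional; compare [CSS]. Without (1.3), its Hessian is bounded neither above nor below.

Our main step, in Section 4, approximates the given solution by minimizers of uniformly convex functionals. We estimate their pressures using only the energy. Section 6 then controls the flow angle up to a surface that is only known to be continuous.

Several ideas come from earlier work. Differentiating along $q$ to eliminate $\Gamma$ is as in [CE, EM, KN]. Combining an energy bound with the maximum principle in degenerate planar problems is as in [DS]. Elliptic equations for the flow direction appear in [KN, HN].

We use three standard facts. In the first two, $\mathsf a$ is bounded, measurable and uniformly elliptic.

**(T1)** $H^1$ solutions of $\operatorname{div}(\mathsf a\nabla w)=0$ are continuous, also up to a flat boundary portion carrying smooth Dirichlet data. They obey the weak and strong maximum principles [GT, Ch. 8].

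**(T2)** If $w\in H^1$ solves $\operatorname{div}(\mathsf a\nabla w)=\operatorname{div}f$, then $w\in W^{1,s}_{\rm loc}$ for some $s>2$ depending only on the ellipticity constants. The local norms are at most $C(\|w\|_2+\|f\|_\infty)$ [M].

**(T3)** (Courant–Lebesgue.) Let $f\in H^1(B_r)$ be continuous and attain its extrema over each smaller concentric disc on the boundary circle. Then
$$(\operatorname{osc}_{B_\rho}f)^2\log(r/\rho)\le C\int_{B_r}|\nabla f|^2\qquad(\rho<r).$$
The same holds on half-discs if $f$ vanishes on the diameter. Both statements follow from Cauchy–Schwarz on circles.

## 2. The height function

Put $\Pi=P+gy=E(\psi)-\frac12|u|^2$ in $D$. Then (W1) reads
$$\int_D\big(u\otimes u:\nabla\phi+\Pi\operatorname{div}\phi\big)=\int_D\operatorname{div}(gy\,\phi). \tag{2.1}$$

**Lemma 2.1.** *The function $\psi$ is continuous on $I\times\mathbb R$, and $u\in L^r_{\rm loc}(D^+)$ for every $r<\infty$.*

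*Proof.* Mollifications of $\psi$ are nondecreasing in $y$, so they attain their extrema over any disc on its boundary. By (T3) they are locally equicontinuous. Hence $\psi$ is continuous.

Let $f=\frac12(u_1-iu_2)^2$ and $e=(E(\psi)-gy)1_D$. By (W3), the momentum equations say that
$$\bar\partial f=-\partial e+\tfrac i2g1_D\quad\text{in }D^+.$$
The function $e$ is locally bounded. The $L^r$-boundedness of the Beurling transform and Weyl's lemma give $f\in L^r_{\rm loc}(D^+)$. ∎

Let $\Omega=I\times(p_0,0)$ and $T=I\times\{0\}$. For a.e. $q\in I$, the function $\psi(q,\cdot)$ is absolutely continuous on $[\eta_0(q),\eta(q)]$ with a.e. positive derivative. It therefore has an absolutely continuous inverse $h(q,\cdot)$.

Thus $(q,p)=\Lambda(x,y)$ identifies $D$ and $\Omega$ up to null sets, with $dq\,dp=u_1\,dx\,dy$. We use the same letter for a function in either set of variables. The gradient of $h$ is always taken in $(q,p)$.

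For $\xi_2>0$ define
$$F(\xi)=\frac{1+\xi_1^2}{2\xi_2},\qquad U(\xi)=\frac{(1,\xi_1)}{\xi_2}.$$
Then
$$\nabla F=\big(U_2,-\tfrac12|U|^2\big),\qquad D^2F=U_1\begin{pmatrix}1&-U_2\\-U_2&|U|^2\end{pmatrix},\qquad\det D^2F=U_1^4. \tag{2.2}$$
In particular, $F$ is strictly convex.

**Lemma 2.2.** *We have $h\in W^{1,1}_{\rm loc}(\Omega\cup T)$, with trace $\eta$ on $T$, and $U(\nabla h)=u$. Let*
$$A=(u_2,\Pi)=\nabla F(\nabla h)+E(p)e_2.$$
*The functions $F(\nabla h)$, $|A|^2$ and $A\cdot\nabla h$ are locally integrable on $\Omega\cup T$. For $\varphi\in C_c^\infty(\Omega\cup T)$,*
$$\int_\Omega A\cdot\nabla\varphi=\int_Tg\eta\varphi, \tag{2.3}$$
$$\int_\Omega\big(\varphi A\cdot\nabla h+hA\cdot\nabla\varphi\big)=\int_Tg\eta^2\varphi. \tag{2.4}$$

*Proof.* Clearly $h_p=1/u_1$, and $h(q,0)=\eta(q)$ for a.e. $q$. Put $\tilde\varphi=\varphi\circ\Lambda$. Then $u\cdot\nabla\tilde\varphi=u_1\varphi_q$ and $\tilde\varphi_y=u_1\varphi_p$. For $\varphi\in C_c^\infty(\Omega)$ we get
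$$\int_\Omega h\varphi_q=\int_Dy\,u\cdot\nabla\tilde\varphi=-\int_Du_2\tilde\varphi=-\int_\Omega\frac{u_2}{u_1}\varphi.$$
So $h_q=u_2/u_1$. The integrability claims follow from Lemma 2.1 and $dq\,dp=u_1\,dx\,dy$.

Now let $\varphi\in C_c^\infty(\Omega\cup T)$. By Lemma 2.1, the fields $\tilde\varphi e_2$ and $y\tilde\varphi e_2$, cut off above $S$, have compact support in $D^+$ and are admissible in (2.1). They give (2.3) and (2.4), respectively. ∎

## 3. The uniformly elliptic case

The next proposition is essentially the result of [KN]. We need it with uniform constants and with gravity in an arbitrary direction. We give a proof based on Angenent's parameter trick [A].

Let $R=(-1,1)\times J$, where either $J=(-1,1)$ or $J=(-1,0)$. In the first case set $c_0=c_1=c_2=0$ below.

**Proposition 3.1.** *Let $h$ be Lipschitz on $R$, with $h(0,0)=0$, $|\nabla h|\le K$ and $h_p\ge1/K$. Let $E(p)$ be measurable, and let $|E|,|c_i|\le K$. Suppose that*
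$$\int_R\big(\nabla F(\nabla h)+Ee_2\big)\cdot\nabla\varphi=\int_{p=0}(c_0+c_1q+c_2h)\varphi\,dq \tag{3.1}$$
*for all $\varphi\in C_c^\infty((-1,1)^2)$. Then $|\partial_q^m\nabla h|\le L^{m+1}m!$ a.e. on $R\cap(-\rho,\rho)^2$ for all $m\geq 0$. The constants $\rho>0$ and $L$ depend only on $K$.*

*Proof.* Constants in this proof depend only on $K$. Absorb $c_0$ into $E$. By replacing $h$ with $h(r\,\cdot)/r$, we may assume that $|c_2|$ is small in terms of $K$. Write $D_\varepsilon$ for difference quotients in $q$.

*Step 1: two derivatives.* The function $D_\varepsilon h$ solves a uniformly elliptic equation. Its boundary term can be written as $\int_R(c_1+c_2D_\varepsilon h(q,0))\varphi_p$, where the coefficient is bounded. Apply (T2), after even reflection if $J=(-1,0)$. It shows that $w=h_q$ is bounded in $W^{1,s}$ on $R\cap(-\frac78,\frac78)^2$, for some $s>2$.

Put $\mathsf a=D^2F(\nabla h)$ and $\Pi=\partial_2F(\nabla h)+E$. Then
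$$\int\mathsf a\nabla w\cdot\nabla\varphi=\int_{p=0}(c_1+c_2w)\varphi,\qquad(-\Pi_p,\Pi_q)=\mathsf a\nabla w. \tag{3.2}$$
Let $Z=(w,\Pi)$. Since $h_p^2=(1+w^2)/(2E(p)-2\Pi)$, we have $|D_\varepsilon\mathsf a|\le C|D_\varepsilon Z|$.

Take a cutoff $\chi$ supported in $(-\frac34,\frac34)^2$ and equal to $1$ on $[-\frac12,\frac12]^2$. Put $V=\chi D_\varepsilon Z$, so that $\|V\|_2\le C$. Apply $D_\varepsilon$ to both equations in (3.2). Test the first with $\chi^2D_\varepsilon w$, and use the second to estimate $\nabla D_\varepsilon\Pi$. This gives
$$\|\nabla V\|_2\le C\big(1+\|V\|_{2s/(s-2)}\|\nabla w\|_s+\|V\|_{L^2(p=0)}\big).$$
By interpolation, the right side is at most $\frac12\|\nabla V\|_2+C$. Hence $Z$ and $Z_q$ are bounded in $H^1$ on $R\cap(-\frac12,\frac12)^2$.

*Step 2: a function space.* Let $\mathcal C=(\mathbb R/\mathbb Z)\times\frac12J$, with $q\in[-\frac12,\frac12]$. For complex-valued functions on $\mathcal C$ put
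$$|f|_m=\|f\|_{L^2_pH^m_q},\qquad[f]_m=\|f\|_{L^\infty_pH^m_q},\qquad\|f\|_Y=|f|_2+[f]_1.$$
The one-dimensional Sobolev inequality gives
$$\|f\|_\infty\le C[f]_0^{1/2}[f]_1^{1/2},\qquad\|f\tilde f\|_2\le C[f]_0|\tilde f|_0^{1/2}|\tilde f|_1^{1/2}. \tag{3.3}$$
So $Y$ is a Banach algebra. It contains all bounded functions of $p$, and its elements that are bounded away from zero are invertible.

Choose $\chi_0\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac14,\frac14]$. Define on $\mathcal C$
$$k=\chi_0(q)h+(1-\chi_0(q))h(0,p).$$
Then $k_p\ge1/K$. Step 1, the formula for $h_p$, and the embedding $H^1\subset L^\infty_pL^2_q$ give $\|\nabla k\|_Y\le C$. From now on $\mathsf a=D^2F(\nabla k)$, so that $\|\mathsf a\|_Y\le C$.

Let $H_0$ be the space of functions in $H^1(\mathcal C)$ that vanish on $\{|p|=\frac12\}$. Let $X=\{\kappa\in H_0:\nabla\kappa\in Y^2\}$, with norm $\|\nabla\kappa\|_Y$. Since $c_2$ is small, each $f\in Y^2$ determines a unique $\kappa=\mathcal Sf\in H_0$ with
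$$\int\mathsf a\nabla\kappa\cdot\nabla\varphi-c_2\int_{p=0}\kappa\varphi=\int f\cdot\nabla\varphi\qquad(\varphi\in H_0).$$

We claim that $\mathcal S:Y^2\to X$ has norm at most $C$. By mollifying $\mathsf a$ in $q$ and then passing to the limit, we may assume that the norms below are finite. Let $\|f\|_Y\le1$, $\xi=\nabla\kappa$ and $\sigma=\mathsf a\xi-f$.

The energy estimate gives $|\xi|_0\le C$. Differentiating once in $q$ and using (3.3) gives $|\xi|_1\le C+C|\xi|_1^{1/2}$. Hence $|\xi|_1+|\sigma|_1\le C$. Next, the identities
$$\partial_p\xi_1=\partial_q\xi_2,\qquad\partial_p\sigma_2=-\partial_q\sigma_1,\qquad\xi_2=(\sigma_2+f_2-\mathsf a_{21}\xi_1)/\mathsf a_{22}$$
give
$$[\xi]_m\le C(1+|\xi|_{m+1}+|\sigma|_{m+1})\qquad(m=0,1).$$
In particular $[\xi]_0\le C$. Differentiating twice gives
$$|\xi|_2+|\sigma|_2\le C\big(1+\|\mathsf a_{qq}\xi\|_2+\|\mathsf a_q\xi_q\|_2\big)\le C\big(1+[\xi]_1^{1/2}+|\xi|_2^{1/2}\big).$$
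Thus $\|\xi\|_Y\le C+C\|\xi\|_Y^{1/2}$, which proves the claim.

*Step 3: analyticity.* Take $\varrho\in C_c^\infty((-\frac14,\frac14)^2)$ equal to $1$ on $[-\frac18,\frac18]^2$. Let $\Theta_t(q,p)=(q+t\varrho,p)$, $N=D\Theta_t$ and $j=\det N$. Define
$$\mathcal A(t,v)=jN^{-1}\big(\nabla F(N^{-T}\nabla v)+Ee_2\big)-\big[j\,(c_1(q+t\varrho)+c_2v)\big]_{p=0}\,e_2.$$
For small real $t$ and $\varphi\in H_0$, a change of variables gives
$$\int\mathcal A(t,k\circ\Theta_t)\cdot\nabla\varphi=\int\mathcal A(0,k)\cdot\nabla(\varphi\circ\Theta_t^{-1})=\int\mathcal A(0,k)\cdot\nabla\varphi. \tag{3.4}$$
The last equality follows from (3.1), because $\varphi\circ\Theta_t^{-1}-\varphi$ is supported in $\operatorname{supp}\varrho$, where $k=h$.

Consider
$$\mathcal H(t,\kappa)=\mathcal S\big[\mathcal A(t,k+\kappa)-\mathcal A(0,k)\big].$$
The nonperiodic term $c_1q$ cancels outside $\operatorname{supp}\varrho$. If $\nabla v\in Y^2$, then $v(\cdot,0)\in H^2\subset Y$. Also, $\nabla F$ is rational. So $\mathcal H$ is a holomorphic $X$-valued map, bounded by $C$, on a ball of radius $1/C$ in $\mathbb C\times X$. It satisfies $\mathcal H(0,0)=0$ and $D_\kappa\mathcal H(0,0)=\mathrm{Id}$.

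Cauchy's estimates and the contraction principle give a holomorphic solution $\kappa(t)$ of $\mathcal H=0$ for $|t|<t_0(K)$. It satisfies $\|\kappa(t)\|_X\le C|t|$ and is real for real $t$.

For small real $t$, let $v=k+\kappa(t)$ and $v'=k\circ\Theta_t$. By (3.4),
$$\int(\mathcal A(t,v)-\mathcal A(t,v'))\cdot\nabla(v-v')=0.$$
The arguments of $\nabla F$ here lie in a fixed compact convex subset of $\{\xi_2>0\}$, on which $F$ is uniformly convex. Since $c_2$ is small, it follows that $v=v'$.

Where $\varrho=1$, we have $v'=h(q+t,p)$. So on this set $t\mapsto\nabla h(\cdot+t,\cdot)$ extends to a bounded holomorphic $L^\infty$-valued map on $|t|<t_0$. Cauchy's estimates finish the proof. ∎

We return to a finite-energy wave.

**Lemma 3.2.** *Let $B=B_r(z)\subset D^+$ with $r\le1$, where either $B\subset D$ or $z\in S$. Suppose that $p_0<\psi<0$ in $B\cap D$, and that*
$$0<\delta\le|u|\le M,\qquad|\theta-\theta_0|\le\pi/4\qquad\text{a.e. in }B\cap D.$$
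*Use Cartesian coordinates centred at $z$, with first axis in the direction $\theta_0$. Then the streamlines near $z$ are the graphs of a height function satisfying*
$$|\partial_q^m\nabla h|\le L^{m+1}m!\,r^{-m}\qquad\text{a.e. for }|q|,\,|p-\psi(z)|<cr,\ p<0.$$
*If $B\subset D$, then $c$ and $L$ depend only on $\delta$, $M$ and $\|E\|_\infty$. In the fluid near $z$, the functions $\Pi$ and $\theta$ are Lipschitz, and*
$$\nabla_{x,y}\Pi=-u_1u_q,\qquad\Pi_x=|u|^2\theta_y,\qquad\Pi_y=-|u|^2\theta_x. \tag{3.5}$$
*The last two equations are invariant under rotation.*

*Proof.* In the new coordinates, $|\psi_x|\le\psi_y\le M$ a.e. in $B$. Also $\psi_y\ge\delta/\sqrt2$ a.e. in $B\cap D=B\cap\{\psi<0\}$. So the level sets near $z$, and $S$ if $z\in S$, are $1$-Lipschitz graphs, and $1/M\le h_p\le\sqrt2/\delta$.

The gravitational potential is affine in the new coordinates. The derivation of (2.3) therefore gives (3.1). Apply Proposition 3.1 after scaling.

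The resulting bound on $\partial_q\nabla h$ shows that the following derivatives are bounded:
$$\Pi_q=-u\cdot u_q,\quad\Pi_p=-\partial_qu_2,\quad|u|^2\theta_q=u_1\partial_qu_2-u_2\partial_qu_1,\quad|u|^2\theta_p=-\partial_qu_1.$$
The last identity comes from $h_{qp}=\partial_q(1/u_1)$. Now use $\partial_x=\partial_q-u_2\partial_p$ and $\partial_y=u_1\partial_p$ to obtain (3.5). ∎

## 4. Continuity of the pressure

Fix a rectangle $R=(q_1,q_2)\times(p_1,0)$ with $\overline R\subset\Omega\cup T$. In this section all derivatives are taken in $(q,p)$.

### 4.1. Regularized integrands

For $0<\mu,\nu\le1$ and $\xi\in\mathbb R^2$, let
$$F^\mu(\xi)=\min_{\zeta_2>0}\Big(F(\zeta)+\frac{|\xi-\zeta|^2}{2\mu}\Big),\qquad W(\xi)=(1+\mu)F^\mu(\xi)+\frac\nu2|\xi|^2.$$
The minimizer $\zeta=\zeta(\xi)$ is determined by $\xi=\zeta+\mu\nabla F(\zeta)$ and depends smoothly on $\xi$. We have
$$F^\mu(\xi)=F(\zeta)+\tfrac\mu2|\nabla F(\zeta)|^2,\quad\nabla F^\mu(\xi)=\nabla F(\zeta),\quad D^2F^\mu(\xi)=\big(D^2F(\zeta)^{-1}+\mu\big)^{-1}.$$
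So $W$ is smooth and uniformly convex, with bounded Hessian.

**Lemma 4.1.** *Put $\sigma=\partial_2W(\xi)$. With constants independent of $\mu$ and $\nu$:*

*(i) $(1+\xi_1^2)|D^2W(\xi)|\le C(1+|\sigma|)(1+W(\xi))$;*

*(ii) $|D^2W(\xi)|\le C(1+|\sigma|)^{3/2}$;*

*(iii) if $\sigma\le-\delta<0$, then $D^2W(\xi)\ge c_\delta(1+\xi_1^2)^{-3/2}\,\mathrm{Id}$.*

*Proof.* Write $U=U(\zeta)$. Then $\xi_1=\zeta_1+\mu U_2$. Since $U_2$ has the sign of $\zeta_1$, we have $|\zeta_1|\le|\xi_1|$. Moreover,
$$\sigma=\nu\zeta_2-\tfrac12(1+\mu+\mu\nu)|U|^2. \tag{4.1}$$
Hence $|U|^2\le2|\sigma|+2\nu\zeta_2$, and (2.2) gives
$$|D^2F(\zeta)|\le\frac{1+|U|^2}{\zeta_2}\le\frac{1+2|\sigma|}{\zeta_2}+2\nu.$$
Note that $|D^2F^\mu(\xi)|\le\min\{|D^2F(\zeta)|,1/\mu\}$. If $\zeta_2\le1$, then $\zeta_2^{-2}\le|U|^2\le2|\sigma|+2$. These estimates prove (ii).

Part (i) follows from
$$\begin{aligned}(1+\xi_1^2)|D^2F^\mu(\xi)|&\le2(1+\zeta_1^2)|D^2F(\zeta)|+2\mu U_2^2\\&\le4(1+2|\sigma|)F(\zeta)+4\nu(1+\xi_1^2)+2\mu|\nabla F(\zeta)|^2.\end{aligned}$$

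If $\sigma\le-\delta$, then (4.1) gives $|U|^2\ge2\delta/3$. So $\zeta_2\le C_\delta(1+\xi_1^2)^{1/2}$. Since $\operatorname{tr}\big(D^2F(\zeta)^{-1}\big)=\zeta_2^3+(1+\zeta_1^2)\zeta_2$, part (iii) follows. ∎

### 4.2. Approximation of the solution

**Lemma 4.2.** *There are integrands $W_n$ as above, functions $k_n\in H^1(R)$, and smooth functions $b_n\to g\eta$ uniformly on $[q_1,q_2]$, with the following properties. First,*
$$\int_R\big(\nabla W_n(\nabla k_n)+Ee_2\big)\cdot\nabla\varphi=\int_Tb_n\varphi \tag{4.2}$$
*for all $\varphi\in H^1(R)$ vanishing near the sides and the bottom of $R$. Second,*
$$\sup_n\int_RW_n(\nabla k_n)<\infty. \tag{4.3}$$
*Third, $\nabla k_n\to\nabla h$ and $\partial_2W_n(\nabla k_n)\to-\frac12|u|^2$ almost everywhere.*

*Proof.* Put $a=\nabla F(\nabla h)=A-Ee_2$. For $\zeta_2>0$ define, at almost every point of $\Omega$,
$$G(\zeta)=F(\zeta)-a\cdot\zeta-u_1=\tfrac12\zeta_2|U(\zeta)-u|^2\ge0.$$
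This function is strictly convex in $\zeta$ and vanishes only at $\zeta=\nabla h$.

Let $h_j=h*\rho_j$, where the nonnegative mollifiers $\rho_j$ are supported in $\{p>0\}$. Then $h_j$ is smooth up to $T$, $\partial_ph_j>0$, and $h_j\to h$ in $W^{1,1}_{\rm loc}(\Omega\cup T)$. The $h_j$ are locally uniformly bounded, and their traces converge to $\eta$ in $L^1_{\rm loc}$.

Fix $0\le\varphi\in C_c^\infty(\Omega\cup T)$ with $\varphi=1$ on $R$. By (2.3), and then (2.4),
$$\int\varphi A\cdot\nabla h_j=\int_Tg\eta\varphi h_j-\int h_jA\cdot\nabla\varphi\ \longrightarrow\ \int\varphi A\cdot\nabla h.$$
Since $E$ is bounded, the same convergence holds with $a$ in place of $A$. Jensen's inequality gives $F(\nabla h_j)\le F(\nabla h)*\rho_j$. Therefore $\limsup_j\int\varphi G(\nabla h_j)\le0$.

Put $\mu_n=1/n$. After passing to a subsequence and relabelling,
$$\int_RG(\nabla h_n)\le\mu_n,\qquad\int_RF(\nabla h_n)\le C.$$
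Choose $0<\nu_n\le\mu_n$ with $\nu_n\|\nabla h_n\|_{L^2(R)}^2\le\mu_n$. These parameters define $W_n$. Let $a_n$ and $b_n$ be mollifications of $a$ and $g\eta$ in the variable $q$ alone, with a common kernel so concentrated that $\|a_n-a\|_{L^2(R)}^2\le\mu_n\nu_n$. We let the width of the kernel tend to zero.

Let $k_n$ minimize
$$\mathcal I_n(k)=\int_R\big(W_n(\nabla k)-a_n\cdot\nabla k-u_1\big)$$
over $H^1(R)$. The Euler–Lagrange equation and the mollified form of (2.3) give (4.2). Here we use that $E$ does not depend on $q$.

Since $F^\mu\le F$, our choices give $\mathcal I_n(k_n)\le\mathcal I_n(h_n)\le C\mu_n$. For a lower bound, use
$$F^\mu(\xi)-a\cdot\xi-u_1=G(\zeta)+\tfrac\mu2|\nabla F(\zeta)|^2-\mu a\cdot\nabla F(\zeta)\ge G(\zeta)-\tfrac\mu2|a|^2$$
and $|(a_n-a)\cdot\xi|\le\frac{\nu_n}4|\xi|^2+|a_n-a|^2/\nu_n$. With $\zeta^n=\zeta(\nabla k_n)$ we obtain
$$\int_R\Big(G(\zeta^n)+\mu_nF^{\mu_n}(\nabla k_n)+\frac{\nu_n}4|\nabla k_n|^2\Big)\le C\mu_n.$$
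This proves (4.3).

Along a subsequence, $G(\zeta^n)\to0$ a.e. By strict convexity, $\zeta^n\to\nabla h$ a.e. The remaining claims follow from $\nabla k_n=\zeta^n+\mu_n\nabla F(\zeta^n)$ and (4.1). ∎

### 4.3. Uniform estimates

Put
$$w_n=\partial_qk_n,\quad\mathsf a_n=D^2W_n(\nabla k_n),\quad\Pi_n=\partial_2W_n(\nabla k_n)+E,\quad\mathcal J_n=\mathsf a_n\nabla w_n\cdot\nabla w_n.$$
Then $\Pi_n\to\Pi$ a.e.

For fixed $n$, equation (4.2) is uniformly elliptic. Difference quotients in $q$ show that $w_n$ is locally in $H^1$ up to $T$. The chain rule and (4.2) give
$$(-\partial_p\Pi_n,\partial_q\Pi_n)=\mathsf a_n\nabla w_n,\qquad\Pi_n=b_n\ \text{ on }T. \tag{4.4}$$
Consequently $\operatorname{div}(\mathsf a_n\nabla w_n)=0$ and $\operatorname{div}(\mathsf a_n\nabla\Pi_n/\det\mathsf a_n)=0$. By (T1), both $w_n$ and $\Pi_n$ are continuous and obey the maximum and minimum principles, and $\Pi_n$ is continuous up to $T$. Also,
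$$|\nabla\Pi_n|^2\le|\mathsf a_n|\,\mathcal J_n.$$

Let $\chi\ge0$ be a smooth cutoff vanishing near the sides and the bottom of $R$. Let $\beta$ be nondecreasing, Lipschitz and piecewise $C^1$. Suppose that $f=\beta(\Pi_n)$ vanishes on $T$ near $\operatorname{supp}\chi$. Then
$$\int_R\big((\chi^2w_n)_pf_q-(\chi^2w_n)_qf_p\big)=0.$$
By (4.4), $(w_n)_pf_q-(w_n)_qf_p=\beta'(\Pi_n)\mathcal J_n$. Cauchy–Schwarz and Lemma 4.1(i) now give
$$\begin{aligned}\int\chi^2\beta'(\Pi_n)\mathcal J_n&\le4\int|\nabla\chi|^2\beta'(\Pi_n)\,w_n^2|\mathsf a_n|\\&\le C\int|\nabla\chi|^2\beta'(\Pi_n)(1+|\Pi_n|)\big(1+W_n(\nabla k_n)\big).\end{aligned} \tag{4.5}$$

**Proposition 4.3.** *The function $\Pi$ has a representative that is continuous on $\Omega\cup T$ and equals $g\eta$ on $T$. Moreover, $\Pi_n\to\Pi$ locally uniformly in $R$, and $\mathcal J_n$ is bounded in $L^1_{\rm loc}(R)$.*

*Proof. Boundedness.* Take $N>1+\sup_n\|b_n\|_\infty$ and $\beta(s)=\operatorname{sign}(s)\log_+(|s|/N)$. Then $\beta(\Pi_n)=0$ on $T$, and $\beta'(s)(1+|s|)\le2$. By (4.5), Lemma 4.1(i) and (4.3),
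$$\int\chi|\nabla\beta(\Pi_n)|\le\Big(\int\chi^2\beta'(\Pi_n)\mathcal J_n\Big)^{1/2}\Big(\int_R\beta'(\Pi_n)|\mathsf a_n|\Big)^{1/2}\le C_\chi.$$

Let $R_s=(q_1+s,q_2-s)\times(p_1+s,0)$. Fix a small $s_0>0$ and take $\chi=1$ on $R_{s_0}$. By Fubini's theorem, for each $n$ there is $s\in(s_0,2s_0)$ such that the variation of $\beta(\Pi_n)$ along $\partial R_s\setminus T$ is at most $C(s_0)$.

Since $\beta(\Pi_n)=0$ on $T$, this bounds $\Pi_n$ on $\partial R_s$. By the maximum principle, $\Pi_n$ is bounded on $R_{2s_0}$ uniformly in $n$.

It now follows from (4.5) and Lemma 4.1(ii) that
$$\int\chi^2\big(\beta'(\Pi_n)\mathcal J_n+|\nabla\beta(\Pi_n)|^2\big)\le C_\chi \tag{4.6}$$
for every admissible $\beta$ with $0\le\beta'\le1$.

*Interior continuity.* Take $\chi\in C_c^\infty(R)$ and $\beta(s)=s$. Then (4.6) bounds $\mathcal J_n$ in $L^1_{\rm loc}$. Together with (T3), it shows that the $\Pi_n$ are locally equicontinuous. Since they converge a.e., they converge locally uniformly.

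*Continuity at $T$.* Fix $q_0\in(q_1,q_2)$ and $\varepsilon>0$, and put $b_*=g\eta(q_0)$. Choose a small $r$ such that $|b_n-b_*|\le\varepsilon$ on $|q-q_0|<2r$ for all large $n$. Take
$$\beta(s)=(s-b_*-\varepsilon)_+-(b_*-\varepsilon-s)_+.$$
By (4.6), the functions $\beta(\Pi_n)$ have uniformly bounded Dirichlet energy on the half-disc of radius $r$ about $(q_0,0)$. They vanish on its diameter.

By (T3), $|\beta(\Pi_n)|\le\varepsilon$ on a smaller half-disc that does not depend on $n$. Hence $|\Pi-b_*|\le2\varepsilon$ there. Since $R$ was arbitrary, the proof is complete. ∎

**Proof of Theorem 1(a), (b).** The map $\Lambda:D^*\to\Omega\cup T$ is continuous, and
$$P=\Pi\circ\Lambda-gy,\qquad|u|^2=2\big(E(p)-\Pi(q,p)\big). \tag{4.7}$$
This gives (a). It also shows that a point $z$ with $\Lambda(z)=(q,p)$ is non-stagnant exactly when $\Pi(q,p)<\operatorname{ess\,lim\,inf}_{p'\to p}E(p')$. Taking $p=0$ gives (b). ∎

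## 5. Interior streamlines

We prove Theorem 1(c) at a non-stagnant point $z$ with $\psi(z)<0$.

Choose the rectangle $R$ so that it contains $\Lambda(z)$. On a small disc about $\Lambda(z)$ we have $\delta\le|u|\le M$ a.e., and $\Pi_n\to\Pi$ uniformly. So for large $n$,
$$\partial_2W_n(\nabla k_n)=\Pi_n-E\le-\delta^2/4$$
a.e. on this disc. Put $\theta_n=\arctan w_n$. Lemma 4.1(iii) gives
$$|\nabla\theta_n|^2\le(1+w_n^2)^{-3/2}|\nabla w_n|^2\le C\mathcal J_n.$$
The $\theta_n$ obey the maximum and minimum principles. By Proposition 4.3 and (T3), they are locally equicontinuous on the disc. They converge a.e. to $\theta$. Thus $\theta$ is continuous near $\Lambda(z)$, and hence also near $z$ as a function of $(x,y)$.

Lemma 3.2 now applies on a small ball about $z$, with $\theta_0=\theta(z)$. It gives analyticity and the Lipschitz bounds. By (3.5),
$$\operatorname{div}(|u|^2\nabla\theta)=0,\qquad\operatorname{div}(|u|^{-2}\nabla\Pi)=0 \tag{5.1}$$
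near $z$, in the variables $(x,y)$.

By (W2), $|\theta|<\pi/2$ a.e. The strong maximum principle therefore gives $|\theta(z)|<\pi/2$. So $u_1$ is bounded below near $z$, and $\Lambda$ is bi-Lipschitz there. Proposition 3.1 then applies in the original coordinates too. ∎

## 6. The free surface

It remains to prove Theorem 1(c) at a non-stagnant point whose image under $\Lambda$ is a point $(q_0,0)$ of $T$.

Choose a small rectangle $R_0=(q_0-2r,q_0+2r)\times(-2r,0)$, with closure in $\Omega\cup T$, on which $\delta\le|u|\le M$ a.e. By Section 5 and the monotonicity of $\psi$, the map $\Lambda:\Lambda^{-1}(R_0)\to R_0$ is a locally bi-Lipschitz homeomorphism. Each $h(\cdot,p)$ is analytic in $R_0$, with $h_q=\tan\theta$.

**Step 1: a gradient estimate.** Let $\Lambda(z)=(q,p)$, with $|q-q_0|<r$ and $p<0$ close to $0$. Put
$$d=\frac{|p|}{2M},\qquad\omega=\operatorname{osc}_{B_d(z)}\Pi.$$
On $B_d(z)$ we have $|\psi-p|\le|p|/2$. So this ball lies in $\Lambda^{-1}(R_0)$, and its image has diameter $O(|p|)$. By Proposition 4.3, $\omega\to0$ as $p\uparrow0$, uniformly in $q$.

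Caccioppoli's inequality for $\Pi$ in (5.1), together with (3.5), gives $\int_{B_{d/2}(z)}|\nabla\theta|^2\le C\omega^2$. By (T3),
$$\operatorname{osc}_{B_{d/4}(z)}\theta\le C\omega.$$
Thus Lemma 3.2 applies on $B_{d/4}(z)$ for small $|p|$, with uniform constants.

In the rotated coordinates of that lemma, $|u_{qq}|\le Cd^{-2}$ on streamline segments of length comparable to $d$. By (4.7), the oscillation of $u$ on almost every such segment is at most $C\omega$. One-dimensional interpolation gives $|u_q|\le C\omega^{1/2}/d$. By (3.5), $|\nabla_{x,y}\theta|\le C\omega^{1/2}/d$ near $z$.

In the original coordinates,
$$\partial_q\sin\theta=\theta_x\cos\theta+\theta_y\sin\theta,\qquad\partial_p\sin\theta=\theta_y/|u|.$$
Hence, a.e. near $(q,p)$,
$$|\nabla_{q,p}\sin\theta|\le C\omega^{1/2}/|p|. \tag{6.1}$$

**Step 2: $\psi<0$ in $D\cap\{|x-q_0|<r\}$.** Condition (W2) alone would allow $\psi$ to vanish on vertical slits hanging from $S$. We exclude these by a momentum balance.

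Suppose that $\psi(x_1,y_1)=0$, with $|x_1-q_0|<r$ and $y_1<\eta(x_1)$. Choose $y_1<y_2<y_3<\eta(x_1)$. Choose $x_-<x_1<x_+$ in $(q_0-r,q_0+r)$ such that $\eta>y_3$ on $[x_-,x_+]$, and $h(x_\pm,p)\to\eta(x_\pm)$ as $p\uparrow0$. The last condition holds for a.e. choice of $x_\pm$.

For small $|p|$ we have $h(x_\pm,p)>y_3$ and $h(x_1,p)<y_1$. So the minimum of $h(\cdot,p)$ over $[x_-,x_+]$ is attained at an interior point $x_p$. At this point $h<y_1$ and $\theta=0$.

Fix $N>0$, and let $I_p=[x_p-N|p|,x_p+N|p|]$. By (6.1), $|h_q(\cdot,p)|\le1$ on $I_p$ when $|p|$ is small enough. Hence $h(\cdot,p)<y_2$ on $I_p$ for small $|p|$, and so $I_p\subset[x_-,x_+]$.

Define three piecewise linear functions:

- $\chi(x)=\big(1-|x-x_p|/(N|p|)\big)_+$;
- $\tau(s)$ equals $0$ for $s\le2p$, equals $1$ for $s\ge p$, and is linear in between;
- $\ell(y)$ equals $1$ for $y\le y_2$, equals $0$ for $y\ge y_3$, and is linear in between.

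The function $f=\chi(x)\tau(\psi)\ell(y)$ is Lipschitz with compact support in $D$. Moreover, $\tau(\psi)=1$ wherever $\chi\ell'\ne0$. Test (2.1) with $fe_2$. Since $u\cdot\nabla\psi=0$ and $\int f_y=0$, we obtain
$$\int\chi|\ell'|u_2^2=\int u_1u_2\,\chi'\tau(\psi)\ell+\int\big(\Pi-\Pi(x_p,0)\big)f_y.$$

Since $u_1=\psi_y$, the first term on the right is at most $4M|p|$. The second is $o(1)N|p|$ as $p\uparrow0$, because $\Pi$ is uniformly continuous on $\overline{R_0}$ and $\int|f_y|\le2N|p|$. Also,
$$\int\chi|\ell'|u_1^2\le\frac{MN|p|^2}{y_3-y_2}.$$
On the other hand, $\int\chi|\ell'||u|^2\ge\delta^2N|p|$. Dividing by $N|p|$ and letting $p\uparrow0$ gives $\delta^2\le4M/N$. This is false for large $N$.

In particular, the point under consideration is $z_0=(q_0,\eta(q_0))\in S$. By continuity and monotonicity of $\psi$, we also have $(q,h(q,p))\to z_0$ as $(q,p)\to(q_0,0)$.

**Step 3: the pressure is Hölder continuous near $z_0$.** Take a small ball $B\subset D^+$ about $z_0$. By Step 2, we may assume that $B\cap D\subset\Lambda^{-1}(R_0)$. The function $P$ is continuous in $B$ and vanishes outside $D$. In $B\cap D$ it solves
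$$\operatorname{div}\big(|u|^{-2}(\nabla P+ge_2)\big)=0.$$
Test with $\chi^2\operatorname{sign}(P)(|P|-\varepsilon)_+$, where $\chi\in C_c^\infty(B)$, and let $\varepsilon\downarrow0$. This gives $P\in H^1_{\rm loc}(B)$ and
$$\int\chi^2|\nabla P|^2\le C\int\big(P^2|\nabla\chi|^2+\chi^2\big). \tag{6.2}$$

We claim that, whenever $B_{4s}(z)\Subset B$,
$$\int_{B_s(z)}|\nabla P|^2\le C\int_{B_{4s}(z)\setminus B_s(z)}|\nabla P|^2+Cs^2. \tag{6.3}$$
If $B_{2s}(z)\subset D$, this follows from the interior Caccioppoli inequality and Poincaré's inequality on an annulus. Otherwise $B_{2s}(z)$ contains a point on or above $S$, and $P$ vanishes on the vertical ray above that point. Every circle about $z$ with radius in $(2s,4s)$ meets this ray. Then (6.3) follows from (6.2) and Poincaré's inequality on these circles.

Add $C\int_{B_s(z)}|\nabla P|^2$ to both sides of (6.3) and iterate, as in Widman's hole-filling argument. We obtain $\int_{B_s(z)}|\nabla P|^2\le Cs^{2\alpha}$ for some $\alpha\in(0,1)$, all $z$ near $z_0$, and all small $s$. By Morrey's Dirichlet growth theorem, $P\in C^\alpha$ near $z_0$.

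**Step 4: conclusion.** Step 3 gives $\omega\le C|p|^\alpha$ for $(q,p)$ near $(q_0,0)$. By (6.1),
$$|\partial_p\sin\theta|\le C|p|^{\alpha/2-1}.$$
The right side is integrable. So $\sin\theta(\cdot,p)$ converges uniformly near $q_0$ as $p\uparrow0$. Since $|\theta|\le\pi/2$, the angle $\theta$ extends continuously to $S$ near $z_0$.

Lemma 3.2 now applies at $z_0$, with $\theta_0=\theta(z_0)$. Its estimates are uniform up to $p=0$, so they include $S$. This completes the proof of Theorem 1. ∎

## 7. Periodic waves

**Proof of Theorem 2.** Extend $u_1$ and $\Pi$ evenly across the bed, and $u_2$ oddly. Put $P=\Pi-gy$ and $E(2p_0-p)=E(p)$.

This gives a finite-energy wave in $\tilde D=\{|y|<\eta(x)\}$, with $2p_0$ in place of $p_0$. Indeed, let $\phi$ be a test field supported in $\tilde D$. The left side of (2.1) over $\tilde D$ equals the same integral over $D$ for the field
$$\phi(x,y)+\big(\phi_1(x,-y),-\phi_2(x,-y)\big).$$
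This field is tangent to the bed and vanishes near $S$, so the integral is zero. A partition of unity gives (W1).

Since $\psi\ge p_0>2p_0$ on $\overline D$, Theorem 1 applies at every point of $\overline D$.

The function $E$ is continuous. By (4.7), $|u|$ is continuous and $|u|^2=Q-2g\eta$ on $S$. The non-stagnant points are exactly those where $|u|\ne0$. At these points $\theta$ is continuous and the streamlines are analytic. At the remaining points, continuity of $u$ follows from that of $|u|$.

It remains to prove (1.4). We may assume that $g\max\eta<\min E$, since otherwise the right side is not positive. Work on $\tilde D$ modulo the period. Choose $g\max\eta<l_1<l_2<\min E$, and let
$$f=\min\{(\Pi-l_1)_+,\,l_2-l_1\}.$$
The set $\{l_1\le\Pi\le l_2\}$ is compact in $\tilde D$ and consists of non-stagnant points. So $f$ is Lipschitz with compact support, and near this set $\theta$ agrees with a globally Lipschitz function $\tilde\theta$. By (3.5),
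$$\int_{\{l_1<\Pi<l_2\}}|u|^{-2}|\nabla f|^2=\int\big(f_x\tilde\theta_y-f_y\tilde\theta_x\big)=0.$$
Thus $f=0$. Letting $l_1\downarrow g\max\eta$ gives $\Pi\le g\max\eta$, and (1.4) follows from (4.7). ∎

**Relation to the earlier hypotheses.** Let $h$ be a weak solution of (1.1) satisfying (1.3), with the surface condition understood as in (2.3). This includes the solutions in [EM]. Reflect $h$ oddly across the bed. Proposition 3.1 then applies at every point of the original closed strip, and the computation of (3.5) is valid. Hence
$$\int_Du\otimes u:\nabla\phi=\int_\Omega u\cdot\partial_q\big[\phi(q,h)\big]=\int_D\nabla\Pi\cdot\phi.$$
Since $\Pi=gy$ on $S$, this is (2.1). So $h$ defines a finite-energy wave without stagnation points. The same computation applies locally to the gravity waves of [KN].

Proposition 3.1 and (3.2) also show that $t\mapsto(h_q,\Pi)(\cdot+t,\cdot)$ is analytic with values in $W^{1,\infty}$. Suppose in addition that $h\in C^{1+\alpha}$. Then $E=\Pi+\frac12|u|^2$ belongs to $C^\alpha$. The formula $h_p^2=(1+h_q^2)/(2E-2\Pi)$ shows that $t\mapsto h(\cdot+t,\cdot)$ is analytic with values in $C^{1+\alpha}$. Cauchy's estimates give (1.2).

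In particular, the hypotheses of [EM] force $\Gamma$ to be Hölder continuous. Theorem 2 places no such restriction on an integrable vorticity function.
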